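\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[A short proof of zero forcing stabilization]
      {A short proof of the stabilization theorem\\ for zero forcing in periodic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Kim, Kim and Lee showed that, under a window condition, a periodic graph
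  and its cyclic quotients have the same zero forcing number
  once the length of the quotient reaches an explicit threshold.
  We give a short proof of their theorem, with the same hypotheses and the same threshold.
  We list the edges of the quotient in the order in which they turn black,
  and lift as long an initial part of the list as possible.
  The first edge that fails to lift yields a long path in a single closure,
  and the theorem follows by counting the windows that this path meets.
\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are simple and undirected, and all degrees are finite.
We write $N(x)$ for the set of neighbors of a vertex $x$, and $x\sim y$ when $y\in N(x)$.
The \emph{boundary} $\partial X$ of a set $X$ of vertices consists of
the vertices of $X$ that have a neighbor outside $X$.

Color a set $S$ of vertices of a graph $G$ black and the other vertices white.
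A black vertex $u$ whose only white neighbor is $v$ may \emph{force} $v$, that is, turn it black.
In one \emph{round}, all available forces are performed.
The \emph{closure} $\cl(S)$ is the set of vertices that are black after finitely many rounds.
We call $S$ a \emph{zero forcing set} when its closure is $V(G)$,
and the \emph{zero forcing number} $\Z(G)$ is the least cardinality of such a set.

This process comes from the minimum rank problem~\cite{AIM2008}
and from quantum control~\cite{BG2007}.
Kim, Kim and Lee~\cite{KKL2026} recently found a way to compute $\Z(G)$
for infinitely many finite graphs from one infinite graph that covers them all.
In their terminology, a graph $\widetilde G$ is \emph{periodic}
if its vertex set is partitioned into nonempty \emph{columns} $V_i$, $i\in\ZZ$,
and some automorphism $\sigma$ takes each $V_i$ onto $V_{i+1}$.
Its \emph{span} $h$ is the supremum of $|i-j|$ over the edges joining $V_i$ to $V_j$.
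A \emph{window} is a union of consecutive columns,
and a \emph{shift by $n$} is an automorphism that takes each $V_i$ onto $V_{i+n}$.
Their main result is the following.

\begin{mainthm}[{\cite[Theorem~4.8]{KKL2026}}; Theorem~\ref{thm:periodic} below]\label{thm:A}
  Let $\widetilde G$ be a connected periodic graph with finite columns, span $h$
  and finite zero forcing number $z$.
  Let $g\ge h$ be an integer with the following property.
  \begin{enumerate}
    \item[(W)] Whenever a finite set $X$ with $\cl(X)=X$ meets a window of $g$ columns,
      its boundary $\partial X$ meets that window too.
  \end{enumerate}
  Then $\Z(\widetilde G/\langle\tau\rangle)=z$ for every shift $\tau$ by $n$
  such that $n>2h$ and $n\ge g(z-2)+h+1$.
\end{mainthm}

The theorem is applied in~\cite{KKL2026} to generalized Petersen graphs,
twisted cylinders and circulants.
For instance, it gives $\Z(P(n,k))=2k+2$ for $n\ge 2k^2+k+1$.
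Krishnan, Ma and Zhang~\cite{KMZ2026} lowered the threshold for this family
to $2k^2+1$ when $k\ge 2$, by refining the same argument.
That argument describes all components of the closure of
the full preimage of a small set in the quotient.
It maintains a family of connected closures, merges two of them whenever they touch after a translation,
and shows that the union of all translates of the final family admits no force.

In this paper, we prove Theorem~\ref{thm:A} by one extremal choice.
We order the edges of the quotient by the time at which they turn black,
and we pick one preimage of each vertex so that the first edge that does not lift comes as late as possible.
The ends of this edge are then joined by a path of earlier edges,
and the lift of the path lies in the closure of the lifted zero forcing set
(Proposition~\ref{prop:path}).
Thus the lower bound uses only one closure in the cover, and we never ask whether it is connected.
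This removes the merging procedure and the results that surround it
\cite[Lemmas~2.5, 2.6 and~3.2, Proposition~3.5 and Theorem~3.6]{KKL2026}.
A single count (Lemma~\ref{lem:small}) shows that the closure is finite and has a small boundary,
which replaces the arguments about infinite closures in \cite[Proposition~2.7 and Lemma~4.4]{KKL2026}.
The proof is self-contained.

Several ingredients are borrowed.
The passage to the cover, and the use of (W) to turn width into boundary vertices, are due to~\cite{KKL2026}.
So is the use of the fact that a force does not enlarge the boundary,
which is traced there to~\cite{Barioli2013}.
Our order on the edges is the order in which they are cleared in Yang's fast-mixed search~\cite{Yang2013},
a game that Fallat, Meagher and Yang~\cite{FMY2016} showed to be equivalent to zero forcing.
Translating one component so that one more edge lifts
is the usual way to normalize voltages on a spanning tree~\cite{GrossTucker},
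and a similar translation occurs in the merging step of~\cite{KKL2026}.

\section{Small Closures}\label{sec:closures}

This section bounds the closure of a set that is too small to be a zero forcing set.

\begin{definition}
  A set $X$ of vertices is \emph{stalled} if $|N(x)\setminus X|\ne 1$ for every $x\in X$.
\end{definition}

The closure $\cl(S)$ is the smallest stalled set containing $S$.
Indeed, if a stalled set contains all black vertices, then it contains every vertex that they force.
And if $\cl(S)$ contains $u$ and all neighbors of $u$ except possibly one, say $v$,
then these finitely many vertices are black after some round, so $v$ is black after the next.

\begin{lemma}\label{lem:small}
  Let $\widetilde G$ be a connected periodic graph with finite columns and finite zero forcing number $z$.
  There is a constant $C$ such that every set $T$ of fewer than $z$ vertices satisfies
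  \[
    |\cl(T)|\le C\qquad\text{and}\qquad|\partial\cl(T)|\le|T|.
  \]
\end{lemma}
\begin{proof}
  Enlarge a finite zero forcing set to a finite set $F$
  that contains $V_0$ and induces a connected subgraph.
  The translates $\sigma^iF$ are connected zero forcing sets, and they cover $V(\widetilde G)$.
  A vertex $x$ lies in at most $|F|$ of them, since the vertices $\sigma^{-i}x$ are distinct.

  Starting from $T$, perform forces one at a time for as long as possible,
  and let $B$ be the black set at any step.
  When $u$ forces $v$, the vertex $u$ leaves the boundary and only $v$ can enter it,
  so $|\partial B|\le|T|$.
  Since $B$ lies in the stalled set $\cl(T)\ne V(\widetilde G)$, it contains no translate of $F$.
  Hence every translate that meets $B$, being connected, meets $\partial B$.
  So $B$ is covered by at most $|F||T|$ translates, and $|B|\le C:=|F|^2z$.
  The process therefore stops.
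  Its last black set is stalled and lies between $T$ and $\cl(T)$, so it equals $\cl(T)$.
\end{proof}

\section{Covers and Lifts}\label{sec:covers}

Throughout this section, $\widetilde G$ is infinite and connected,
and $\Gamma$ is a group of automorphisms with finitely many vertex orbits
such that $x$ and $\gamma x$ are at distance at least $3$ for all vertices $x$ and all $\gamma\ne 1$ in $\Gamma$.
The vertices of the finite graph $G=\widetilde G/\Gamma$ are the orbits,
and two orbits are adjacent when an edge of $\widetilde G$ joins them.
Write $\pi(x)$ for the orbit of $x$. Then
\begin{equation}\label{eq:cover}
  \pi\colon N(x)\to N(\pi(x))\quad\text{is a bijection for every vertex } x.
\end{equation}
Indeed, $x$ and its neighbors lie in distinct orbits by the distance condition,
and $\Gamma$ moves any edge with an end in the orbit of $x$ to an edge at $x$.

\begin{lemma}\label{lem:upper}
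  $\Z(G)\le\Z(\widetilde G)$.
\end{lemma}
\begin{proof}
  Let $T$ be a zero forcing set of $\widetilde G$, and let $Y=\cl(\pi(T))$.
  Since $Y$ is stalled, so is $\pi^{-1}(Y)$ by~\eqref{eq:cover}.
  This set contains $T$, so it is $V(\widetilde G)$, and $Y=V(G)$.
\end{proof}

\begin{definition}
  A \emph{lift} is a map $f\colon V(G)\to V(\widetilde G)$ with $\pi(f(v))=v$ for all $v$.
  It \emph{keeps} an edge $uv$ of $G$ if $f(u)\sim f(v)$, and \emph{breaks} it otherwise.
\end{definition}

By~\eqref{eq:cover},
\begin{equation}\label{eq:star}
  \text{if $f$ keeps every edge at $u$, then } N(f(u))=f(N(u)).
\end{equation}
In particular, every lift breaks some edge.
Otherwise no edge would leave the finite nonempty set $f(V(G))$,
although $\widetilde G$ is infinite and connected.

\begin{proposition}\label{prop:path}
  There is a set $T\subseteq V(\widetilde G)$ with $|T|=\Z(G)$ such that
  $\cl(T)$ contains a path whose ends $x$ and $y$ satisfy $x\sim\gamma y$ for some $\gamma\ne 1$ in $\Gamma$.
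\end{proposition}
\begin{proof}
  Color $G$ from a minimum zero forcing set $S$, one force at a time,
  and list each edge as soon as both of its ends are black.
  The edges inside $S$ come first, and when $u$ forces $v$ we list $uv$ before the other new edges.
  Thus, in this list,
  \begin{equation}\label{eq:order}
    \text{if $u$ forces $v$, then $uv$ is the last edge at $u$ and the first edge at $v$.}
  \end{equation}
  Choose a lift $f$ whose first broken edge $ab$ is as late in the list as possible.
  Let $H$ be the spanning subgraph of $G$ formed by the edges before $ab$, all of which $f$ keeps.
  Put $T=f(S)$, $x=f(a)$ and $y=f(b)$.
  By~\eqref{eq:cover} we have $x\sim\gamma y$ for some $\gamma\in\Gamma$,
  and $\gamma\ne 1$ since $ab$ is broken.

  First, $H$ contains a path from $a$ to $b$.
  If not, replace $f$ by $\gamma\circ f$ on the component of $H$ containing $b$.
  The new lift keeps $ab$ as well as every edge of $H$, contrary to the choice of $f$.

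  The image of this path under $f$ is a path from $x$ to $y$.
  So it remains to show that $f(v)\in\cl(T)$ whenever $v$ is an end of an edge of $H$.
  We use induction on the time at which $v$ turns black, the case $v\in S$ being clear.
  Suppose $u$ forces $v$.
  By~\eqref{eq:order}, $H$ contains $uv$, and hence every edge at $u$.
  The vertex $u$ and its neighbors other than $v$ were black before $v$,
  so their images lie in $\cl(T)$ by induction.
  By~\eqref{eq:star}, these images are $f(u)$ and all of its neighbors other than $f(v)$.
  Since $\cl(T)$ is stalled, it contains $f(v)$.
\end{proof}

\begin{example}
  Regard the cycle $C_n$, $n\ge 3$, as the quotient of the path on $\ZZ$ by $\tau(i)=i+n$.
  Color it from $S=\{0,1\}$ by forcing $2,3,\ldots,n-1$ in turn.
  The lift $f(i)=i$ breaks only the last edge of the list, which joins $n-1$ to $0$.
  The proof then gives the path $n-1,\ldots,1,0$, whose ends satisfy $n-1\sim\tau(0)$.
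\end{example}

\section{Periodic Graphs}\label{sec:periodic}

In a periodic graph, the path of Proposition~\ref{prop:path} has to travel through many windows.
This proves Theorem~\ref{thm:A}, which we now restate.

\begin{theorem}\label{thm:periodic}
  Let $\widetilde G$ be a connected periodic graph with finite columns, span $h$
  and finite zero forcing number $z$, and assume \textup{(W)} for some $g\ge h$.
  Let $\tau$ be a shift by $n$, where $n>2h$ and $n\ge g(z-2)+h+1$.
  Then $G=\widetilde G/\langle\tau\rangle$ satisfies
  \[
    \Z(G)=z.
  \]
\end{theorem}
\begin{proof}
  The group $\Gamma=\langle\tau\rangle$ has $n|V_0|$ vertex orbits.
  Its nonidentity elements move each vertex by more than $2h$ columns, hence to distance at least $3$.
  So Section~\ref{sec:covers} applies, and $\Z(G)\le z$ by Lemma~\ref{lem:upper}.

  Suppose $\Z(G)<z$.
  Take the set $T$ and the path $P$ in $X=\cl(T)$ given by Proposition~\ref{prop:path}.
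  By Lemma~\ref{lem:small}, the stalled set $X$ is finite and $|\partial X|<z$.
  The ends of $P$ satisfy $x\sim\tau^jy$ with $j\ne 0$,
  so their columns differ by at least $n-h>g(z-2)$.
  After renumbering the columns, we may assume that $P$ runs from column $0$
  to a column greater than $g(z-2)$.

  Consider the $z$ disjoint windows
  \[
    W_i=V_{g(i-1)+1}\cup\cdots\cup V_{gi},\qquad 0\le i\le z-1.
  \]
  The path $P$ starts in $W_0$.
  For $1\le i\le z-1$, it has a first vertex in a column greater than $g(i-1)$,
  and this vertex lies in $W_i$ because $h\le g$.
  Thus $X$ meets all $z$ windows, and by (W) so does $\partial X$.
  This contradicts $|\partial X|<z$.
\end{proof}

\begin{remark}
  Condition (W) matters only for the value of the threshold.
  In the proof above, $P$ has at most $C$ vertices by Lemma~\ref{lem:small},
  so $n-h\le h(C-1)$, and $C$ does not depend on $\tau$.
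  Hence every connected periodic graph $\widetilde G$ with finite columns and finite zero forcing number
  satisfies $\Z(\widetilde G/\langle\tau\rangle)=\Z(\widetilde G)$
  for all shifts $\tau$ by $n>h\max\{2,C\}$, whether or not (W) holds.
\end{remark}

\end{document}
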